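\documentclass[amsmath,amssymb,aps,prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Sharp bounds on lepton number violation from Higgs/$Z$ decays into right-handed neutrino pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $U(1)_X$ seesaw model the Higgs and $Z$ bosons can decay into two Right-Handed Neutrinos (RHNs), and the resulting $\ell^\pm\ell^\pm4j$ events test Lepton Number Violation (LNV). The reach of this test was recently estimated for one promptly decaying Majorana neutrino. We determine the smallest and the largest signal over all Yukawa couplings that reproduce the light neutrino masses and over all mass splittings, including interference among the three RHNs. If the three have similar masses and their decays are observed, the same-sign rate is never below the one-neutrino estimate. In the limit of large mixing, which prompt decays require, it is at most $17/4$ times that estimate. Both constants are optimal, and the ratio of same-sign to opposite-sign events lies between $1/5$ and $17/7$. At the maximum, with unchanged cuts and backgrounds, the CEPC reach in the scalar mixing $\sin^2\alpha$ improves from $10^{-3}$ to about $2\times10^{-4}$. We also find the exact minimum of the signal in a finite detector. For non-degenerate RHNs near 40 GeV whose mixing is too small for copious single production, a background-free displaced search at a $Z$ factory covers $Z$-$Z'$ mixing down to about $4\times10^{-5}/\eta$ for every Yukawa texture, where $\eta$ is the lowest relative efficiency per decay.
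\end{abstract}

\maketitle

\noindent
{\textbf{Introduction}--}
The seesaw mechanism~\cite{seesaw} attributes the small neutrino masses to heavy Majorana neutrinos, so that Lepton Number Violation (LNV) is its characteristic prediction. If a combination $U(1)_X$ of hypercharge and $B-L$ is gauged, anomaly cancellation calls for three Right-Handed Neutrinos (RHNs). They can be produced in pairs in decays of the Higgs boson $h$, through a scalar mixing $\alpha$, and of the $Z$ boson, through a $Z$-$Z'$ mixing $\zeta$. Das, Nomura and Yagyu~\cite{DNY} studied $h/Z\to NN\to\ell^\pm\ell^\pm4j$ in this model. They found sensitivity to $\sin^2\alpha\simeq10^{-2}$ at the HL-LHC, to $\sin^2\alpha\simeq10^{-3}$ at CEPC, and to $|\zeta|\simeq10^{-4}$ at a $Z$ factory.

These numbers refer to a single Majorana neutrino with active-sterile mixing $|V|^2\simeq5\times10^{-6}$. For $m_N=40$ GeV such a state contributes $m_N|V|^2=200$ keV to the light mass matrix, and the other RHNs must cancel this contribution. When an approximate lepton number enforces the cancellation, two RHNs form a pseudo-Dirac pair and interference can remove their LNV signal~\cite{KS,AHN,DDM,DKK,AHO}. When there is no cancellation, the RHNs are long-lived and may leave the detector. It is therefore not evident how much LNV the model predicts at given $\alpha$ and $\zeta$.

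Earlier work treats parts of this question. Prompt and displaced RHN pairs from $h$ or $Z$ decays were studied in Refs.~\cite{Graesser,MNN,Caputo,DLM,Barducci,GaoWang,Debnath,Fuks}, with sensitivities given for chosen mixings, lifetimes or flavor patterns. The dependence of the RHN lifetimes on the lightest neutrino mass was emphasized in Ref.~\cite{lifetime}. For nearly degenerate RHNs, the charge asymmetry in $Z'\to NN$ was considered in Ref.~\cite{CPasym}, and single production with three RHNs in Ref.~\cite{DGKW}. Pair production of one oscillating pseudo-Dirac neutrino was recently analyzed in the linear seesaw model, where the same-sign to opposite-sign ratio varies between 0 and 1~\cite{BMPV}. We know of no bound on the pair-production signal that holds for all couplings and splittings.

In this Letter we derive such bounds and show that they are optimal. The lower bound exists because the number of RHNs is odd. It shows that the one-neutrino estimate of Ref.~\cite{DNY} is exactly the worst case when all three RHNs are produced and their decays are observed. The best case for prompt decays is $17/4$ times larger. We then obtain sensitivities that do not depend on the Yukawa texture. The derivations are analytic, and the cut efficiencies and prompt backgrounds are taken from Ref.~\cite{DNY}.

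\medskip\noindent
{\textbf{Framework}--}
We use the model and charges of Ref.~\cite{DNY}. The three RHNs carry the $U(1)_X$ charge $-x_\Phi$ and obtain their masses $M={\rm diag}(M_1,M_2,M_3)$ from the vacuum expectation value $v_\Phi$ of a singlet scalar. Let $V$ be the $3\times3$ active-sterile mixing matrix and $U^2=\Tr V^\dagger V$. The tree-level seesaw relation $m_\nu=-VMV^T$ has the general solution~\cite{CI}
\begin{equation}
V=i\,U_\nu\,\hat m^{1/2}R\,M^{-1/2},\qquad R^TR=1 ,
\label{eq:CI}
\end{equation}
where $U_\nu$ is the lepton mixing matrix and $R$ is complex. We order $\hat m={\rm diag}(m_1,m_2,m_3)$ so that $m_1\le m_2\le m_3$ for either mass ordering.

For each species the production widths are~\cite{DNY}
\begin{align}
\Gamma(h\to N_iN_i)&=\frac{M_i^2m_h\sin^2\alpha}{16\pi v_\Phi^2}\Big(1-\frac{4M_i^2}{m_h^2}\Big)^{3/2},\notag\\
\Gamma(Z\to N_iN_i)&=\frac{(x_\Phi g_X\zeta)^2M_Z}{24\pi}\Big(1-\frac{4M_i^2}{M_Z^2}\Big)^{3/2}.
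\label{eq:prod}
\end{align}
As in that reference, we neglect the ${\cal O}(V^\dagger V)$ terms in the production vertices. We quote $\zeta$ for $x_\Phi g_X=1$, with $g_X$ the new gauge coupling.

We consider masses $m_N$ of a few tens of GeV and neglect the masses of the decay products. An isolated RHN then has the width $\Gamma_0\sum_\ell|V_{\ell N}|^2$, with a coefficient that does not depend on flavor~\cite{Atre}:
\begin{equation}
\Gamma_0=a\,\frac{G_F^2m_N^5}{96\pi^3}.
\end{equation}
In the contact approximation $a=12.4$, of which the modes $\ell^\pm q\bar q'$ contribute 6. Their branching ratio is thus ${\cal B}_{\rm sl}\simeq0.485$. Our unit of signal is the number of selected same-sign events for one prompt Majorana neutrino that mixes with $e$ and $\mu$,
\begin{equation}
\cN_1(m_N)=\tfrac12\,N_{h/Z}\,{\cal B}(h/Z\to NN)\,{\cal B}_{\rm sl}^2\,\epsilon_{\rm eff}.
\label{eq:N1}
\end{equation}
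Here $N_{h/Z}$ is the number of parent bosons and $\epsilon_{\rm eff}$ is the efficiency of the kinematic cuts. This is the signal of Ref.~\cite{DNY}. We set $\cN_1=0$ above the threshold.

\medskip\noindent
{\textbf{Coherent pair production in $h$ and $Z$ decays}--}
For $U^2\lesssim10^{-5}$ the RHN widths are at most a few eV. We put two RHNs in the same multiplet if their masses differ by less than $\delta$, with $\delta=1$ MeV for definiteness. Interference between multiplets is of relative order $\Gamma_0U^2/\delta$, and kinematic differences inside a multiplet are of order $\delta/m_N$. We neglect both. The spectrum consists of a triplet, a doublet and a singlet, or three singlets.

Consider a multiplet of $n$ states with mass $m_N$, and restrict $V$ and $M$ to it. Both production couplings are proportional to the unit matrix, so the pair is created in the state $\sum_i|N_i\rangle|N_i\rangle$. The same structure is known from $Z\to\nu\bar\nu$~\cite{SZ}. Each decay channel of an RHN carries $+1$ or $-1$ unit of one lepton flavor $\ell$, and its amplitude is proportional to $V_{\ell i}$ or $V_{\ell i}^*$, respectively. We label the two classes by the charge $\sigma$ of the lepton in the semileptonic mode and define
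\begin{equation}
A_-=\sqrt{\Gamma_0/2}\;V,\quad A_+=A_-^*,\quad K_\sigma=A_\sigma^\dagger A_\sigma .
\end{equation}
In the Wigner-Weisskopf approximation each RHN evolves in proper time with
\begin{equation}
G(t)=e^{-i\cH t},\quad \cH=M-\tfrac i2\Gamma,\quad \Gamma=K_-+K_+ .
\label{eq:H}
\end{equation}
The matrices $M$ and $\Gamma$ are real and symmetric, but they need not commute.

The amplitude for decays at $t_1$ and $t_2$ into $\ell^\sigma jj$ and $\ell'^{\sigma'}jj$ is $[A_\sigma G(t_1)G(t_2)^TA_{\sigma'}^T]_{\ell\ell'}$, multiplied by the same function of spins and momenta as for one Majorana neutrino. The efficiency $\epsilon_{\rm eff}$ is therefore unchanged. We accept decays with $t_0<t<T$ and include $\ell=\tau$. Let $D(t)$ be the diagonal matrix of detection efficiencies of the three flavors relative to a prompt $e$ or $\mu$, and assume $\eta\le D(t)\le1$. Squaring the amplitude, summing over flavors and integrating over both times gives
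\begin{align}
Y_{\sigma\sigma'}&=\Tr\big(E_\sigma E_{\sigma'}^T\big),\notag\\
E_\sigma&=\int_{t_0}^{T}\!dt\;G^\dagger A_\sigma^\dagger DA_\sigma G .
\label{eq:Y}
\end{align}
One prompt Majorana neutrino has $E_\pm=1/2$. The number of selected same-sign events is hence
\begin{equation}
\cN_{\rm SS}=\!\!\sum_{\rm multiplets}\!\!\cN_1(m_N)\,\rho,\qquad \rho=2(Y_{--}+Y_{++}).
\label{eq:rho}
\end{equation}
The $E_\sigma$ are positive semidefinite, so $\rho$ cannot decrease when $D$ or the time window of either RHN is enlarged. If $T$ varies from event to event, its smallest value may be used in a lower bound.

We call the case $t_0=0$, $T=\infty$, $D=1$ ideal. From $d(G^\dagger G)/dt=-G^\dagger\Gamma G$ we then have $E_-+E_+=1$, provided that no state is stable. It follows that
\begin{equation}
\rho=2n-4Y_{-+}\qquad\text{(ideal)}.
\label{eq:sum}
\end{equation}

\medskip\noindent
{\textbf{Minimum of the LNV signal}--}
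Define
\begin{equation}
p(m)=1-e^{-m/m_*},\qquad m_*=\frac{m_N}{\Gamma_0\,(T-t_0)}.
\label{eq:p}
\end{equation}
For $t_0=0$ this is the probability that an isolated RHN with squared mixing $m/m_N$ decays in the window. Our first result is that a multiplet with odd $n$ obeys
\begin{equation}
\rho\;\ge\;\eta^2\,e^{-2\Gamma_0U^2t_0}\,p(m_1)^2
\label{eq:floor}
\end{equation}
for every $R$ and all splittings. With three RHNs an odd multiplet always exists.

To prove Eq.~(\ref{eq:floor}) we first bound the total decay probability. For a real unit vector $x$ in the multiplet, Eq.~(\ref{eq:CI}) gives
\begin{equation}
x^T\Gamma x=\frac{\Gamma_0}{m_N}\sum_k m_k|(Rx)_k|^2\ge\frac{\Gamma_0m_1}{m_N},
\end{equation}
because $|Rx|^2\ge|(Rx)^TRx|=1$. Hence $\Gamma_0m_1/m_N\le\Gamma\le\Gamma_0U^2$ as matrices, and
\begin{align}
E_-+E_+&\ge\eta\,\big[G^\dagger G(t_0)-G^\dagger G(T)\big]\notag\\
&\ge\eta\,p(m_1)\,G^\dagger G(t_0)\notag\\
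&\ge\eta\,p(m_1)\,e^{-\Gamma_0U^2t_0}\equiv c .
\label{eq:c}
\end{align}

Next we collect all charge combinations in the $2n\times2n$ matrix
\begin{equation}
B=CC^T=\begin{pmatrix}B_-&X\\X^T&B_+\end{pmatrix},\qquad
C=\begin{pmatrix}E_-^{1/2}\\E_+^{1/2}\end{pmatrix}.
\label{eq:B}
\end{equation}
In the Frobenius norm, $\|B_\sigma\|^2=Y_{\sigma\sigma}$ and $\|X\|^2=Y_{-+}$. Since $C^\dagger C\ge c$, the singular values of $B$ satisfy $d_1\ge\dots\ge d_n\ge c$ and $d_{n+1}=0$. Let $B'$ be $B$ with its diagonal blocks set to zero. Its singular values $d'_k$ are those of $X$, each occurring twice. For odd $n$ this implies $d'_n=d'_{n+1}$.

Mirsky's theorem~\cite{Mirsky} states that $\|B-B'\|\ge\|{\rm diag}(d_k-d_k')\|$ for any two matrices of the same size and any unitarily invariant norm. Therefore
\begin{align}
\rho=2\|B-B'\|^2&\ge2\big[(d_n-d_n')^2+d_n'^2\big]\notag\\
&\ge d_n^2\ge c^2,
\end{align}
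which is Eq.~(\ref{eq:floor}). The argument does not assume that one RHN decouples from the other two.

To see that the bound is optimal, take $t_0=0$, $\eta=1$, $M_2=M_3$ and
\begin{equation}
R=R_\chi\equiv\begin{pmatrix}1&0&0\\0&\cosh\chi&-i\sinh\chi\\0&i\sinh\chi&\cosh\chi\end{pmatrix}.
\label{eq:Rchi}
\end{equation}
The state $N_1$ does not interfere with the others and contributes exactly $p(m_1)^2$. The element $(K_-)_{23}$ is imaginary, so $\Gamma$ is diagonal. For $T=\infty$ the pair has
\begin{equation}
E_\mp=\frac12\begin{pmatrix}1&\mp i\tanh2\chi\\ \pm i\tanh2\chi&1\end{pmatrix},
\end{equation}
and for any $T$ it adds at most $2/\cosh^22\chi$ to $\rho$. This tends to zero as $\chi$ grows, and it is below $10^{-12}$ for $U^2=5\times10^{-6}$, $m_N=40$ GeV and $m_2+m_3\le0.1$ eV. For a triplet, or a doublet and a singlet, the infimum over $R$ and the splittings inside the multiplets is thus
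\begin{equation}
\inf\cN_{\rm SS}=\cN_1(m_N)\,p(m_1)^2,
\label{eq:inf1}
\end{equation}
where $m_N$ is the mass of the odd multiplet.

For three singlets the signal does not disappear at $m_1=0$, as long as two of them can be produced. Again for $t_0=0$ and $\eta=1$,
\begin{equation}
\min_R\cN_{\rm SS}=\min_{y\in\Pi}\sum_i\cN_1(M_i)\,p_i(y_i)^2 .
\label{eq:inf2}
\end{equation}
Here $p_i$ is Eq.~(\ref{eq:p}) at the mass $M_i$, and $\Pi$ is the convex hull of the permutations of $(m_1,m_2,m_3)$. For general $t_0$ and $\eta$ the right-hand side gives a lower bound once each term is multiplied by the prefactor in Eq.~(\ref{eq:floor}).

To derive Eq.~(\ref{eq:inf2}), let $u_i$ be the $i$th column of $VM^{1/2}$ and $\tilde m_i=|u_i|^2$. A singlet has $\rho=p_i(\tilde m_i)^2$. For a set $J$ of $j$ indices, $-\sum_{i\in J}u_iu_i^T$ differs from $m_\nu$ by a matrix of rank at most $3-j$. Mirsky's theorem in the trace norm then gives
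\begin{equation}
\sum_{i\in J}\tilde m_i\ge m_1+\dots+m_j .
\label{eq:mt}
\end{equation}
Inequalities of this type are known from leptogenesis~\cite{FHY,EGN}. They say that $\tilde m$ is weakly supermajorized by the light spectrum, which implies that some $y\in\Pi$ has $y_i\le\tilde m_i$ for all $i$~\cite{MO}. Since $p_i$ is increasing, the left side of Eq.~(\ref{eq:inf2}) is at least the right side. Conversely, for real $R$ the $\tilde m_i$ are the diagonal elements of $R^T\hat mR$, and by Horn's theorem~\cite{Horn} these diagonals fill $\Pi$.

\medskip\noindent
{\textbf{Maximum of the LNV signal}--}
Our second result is that
\begin{align}
\rho&\le2n-1&&\text{for every multiplet},\label{eq:ceil1}\\
\sup\rho&\to17/4&&\text{for a triplet as } r\to0,\label{eq:ceil2}
\end{align}
where $r=\sum_km_k/(m_NU^2)$ and the supremum is over $R$ and the splittings. Prompt decays belong to this limit: the mixing used in Ref.~\cite{DNY} corresponds to $r\simeq3\times10^{-7}$. By Eq.~(\ref{eq:ceil1}), a doublet and a singlet give at most 4 in total, and three singlets give at most 3. Thus $17/4$ is the maximum for any spectrum as $r\to0$.

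It suffices to treat the ideal case and, by Eq.~(\ref{eq:sum}), to bound $Y_{-+}$ from below. We make two reductions. First, an eigenvector of $\cH$ with a real eigenvalue is annihilated by $\Gamma$ and can be chosen to be a real eigenvector of $M$. It never decays, and we drop it, which lowers $n$. The $E_\sigma$ then depend continuously on $M$.

Second, we may assume that the $E_\sigma$ are invertible. Indeed, $E_\sigma$ is singular exactly when the matrices $A_\sigma\cH^k$, $k<n$, have a common null vector, which is an algebraic condition on the real symmetric matrix $M$. The condition fails if $M$ has widely separated eigenvalues and none of its eigenvectors lies in the kernel of $A_\sigma$. It therefore fails for generic $M$, and the remaining cases follow by continuity.

Integrating $d(G^\dagger K_\sigma G)/dt$ gives
\begin{equation}
i(E_\sigma\cH-\cH^\dagger E_\sigma)=K_\sigma .
\label{eq:Lyap}
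\end{equation}
This is the Lyapunov equation of linear system theory, and a charge-resolved form of the Bell-Steinberger relation~\cite{BS}. Multiplying it by $E_\sigma^{-1}$ and taking the trace, we find that $\hat A_\sigma=A_\sigma E_\sigma^{-1/2}$ has $\|\hat A_\sigma\|^2=\Tr\Gamma$. With $X$ from Eq.~(\ref{eq:B}) we also have $\hat A_-X\hat A_+^T=A_-A_-^\dagger$. Hence
\begin{equation}
\tfrac12\Tr\Gamma=\Tr\big(\hat A_-X\hat A_+^T\big)\le\|X\|\,\Tr\Gamma .
\label{eq:quarter}
\end{equation}
This gives $Y_{-+}\ge1/4$ and proves Eq.~(\ref{eq:ceil1}).

For Eq.~(\ref{eq:ceil2}) we begin with $r=0$, which means $A_-A_-^T=0$. The rows of $A_-$ then span a subspace on which $x^Ty$ vanishes, and for $n\le3$ such a subspace has dimension at most one. In units with $\Tr\Gamma=2$,
\begin{equation}
K_-=ww^\dagger,\qquad w^\dagger w=1,\qquad w^Tw=0 .
\end{equation}
Thus $\Gamma$ is a projector of rank two and $\Gamma w=w$. A common shift of the masses changes only a phase, so we set $w^\dagger Mw=\frac12\Tr M\Gamma=0$. We write $s=w^\dagger M^2w=\frac12\Tr M^2\Gamma$.

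By Eq.~(\ref{eq:Lyap}),
\begin{equation}
\hat\cH\equiv E_-^{1/2}\cH E_-^{-1/2}=\hat M-iq_1q_1^\dagger,
\end{equation}
where $\hat M$ is Hermitian and $q_1=E_-^{-1/2}w/\sqrt2$ is a unit vector. The matrices $\hat\cH$ and $\cH$ are similar. Equating the imaginary parts of the traces of their squares and of their cubes gives
\begin{equation}
q_1^\dagger\hat Mq_1=0,\qquad 1-3|\hat Mq_1|^2=\tfrac14-3s .
\end{equation}
With $b^2=s+\frac14$, the vectors $q_1$ and $q_2=\hat Mq_1/b$ are therefore orthonormal. Put $W=\cH+i$. Since $q_1^\dagger(\hat\cH+i)=b\,q_2^\dagger$, we have
\begin{equation}
q_1^\dagger E_-^{1/2}=\frac{w^\dagger}{\sqrt2},\qquad q_2^\dagger E_-^{1/2}=\frac{w^\dagger W}{\sqrt2\,b}.
\end{equation}
We insert $q_1q_1^\dagger+q_2q_2^\dagger\le1$ between two factors of $E_-^{1/2}$, and repeat the argument with $w^*$ in place of $w$. The result is
\begin{equation}
E_\sigma\ge\frac12\Big(K_\sigma+\frac{W^\dagger K_\sigma W}{b^2}\Big).
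\end{equation}

Now $Ww=(M+\frac i2)w$ and $w^\dagger W=w^\dagger(M+\frac i2)$, so that $w^\dagger Ww=i/2$ and $w^\dagger W^2w=b^2-\frac12$. Using $W^T=W$ and $K_+^T=K_-$, we obtain
\begin{align}
Y_{-+}&\ge\frac14\Big[1+\frac{2|w^\dagger Ww|^2}{b^2}+\frac{|w^\dagger W^2w|^2}{b^4}\Big]\notag\\
&=\frac7{16}+\frac1{16}\Big(1-\frac1{b^2}\Big)^2\ge\frac7{16}.
\label{eq:716}
\end{align}
By Eq.~(\ref{eq:sum}), $\rho\le17/4$ at $r=0$.

The limit $r\to0$ is uniform in the splittings. Take any sequence of triplets with $r\to0$ and $\Tr\Gamma=2$, written in the mass basis. Along a subsequence $A_-$ converges, and each $M_i-M_j$ converges or tends to infinity. Group the states with convergent differences into blocks. On a bounded time interval, the elements of $G$ between different blocks and the interference between blocks in Eq.~(\ref{eq:Y}) tend to zero, because their phases oscillate ever faster. Letting the interval grow, we see that $\liminf Y_{-+}$ is at least the sum of the values for the limiting blocks. If two blocks have non-zero width, this sum is at least $1/2$ by Eq.~(\ref{eq:quarter}). Otherwise one block carries all of $A_-$, and Eq.~(\ref{eq:716}) applies to it. In both cases $\limsup\rho\le17/4$.

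It remains to approach this value. Take $w^\dagger=(0,1,-i)/\sqrt2$ and, up to the common mass,
\begin{equation}
M=\begin{pmatrix}1/\sqrt2&\varepsilon&\varepsilon k\\ \varepsilon&\sqrt3/2&0\\ \varepsilon k&0&-\sqrt3/2\end{pmatrix},
\label{eq:best}
\end{equation}
with $k=\sqrt2+\sqrt3$ and small $\varepsilon$. States 2 and 3 form a pseudo-Dirac pair with unit width and splitting $x=\sqrt3$. Its same-sign amplitude has modulus $e^{-t/2}|\sin(xt/2)|$, where $t=t_1+t_2$. It contributes
\begin{equation}
4\int_0^\infty\!dt\;t\,e^{-t}\sin^2\frac{xt}2=\frac{2x^2(3+x^2)}{(1+x^2)^2}=\frac94
\end{equation}
to $\rho$. This function of $x$ is the one known for $C$-even pairs of neutral mesons~\cite{BigiSanda}.

The third eigenvector of $\cH$ is $\psi=(1,\varepsilon\xi)+{\cal O}(\varepsilon^2)$, where first-order perturbation theory gives
\begin{align}
\xi&=\Big(\frac{2}{\sqrt2-\sqrt3+i},\;\frac{2k}{\sqrt2+\sqrt3+i}\Big)\notag\\
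&=\frac{2\,(1,i)}{\sqrt2-\sqrt3+i}.
\end{align}
Its width is $\Gamma_\psi\simeq\varepsilon^2|\xi|^2\simeq7.3\,\varepsilon^2$. Because $A_+\psi$ vanishes at first order, this state decays only into the class $\sigma=-$ as $\varepsilon\to0$. It adds $\int dt\,t\,\Gamma_\psi^2e^{-\Gamma_\psi t}=1$ to $Y_{--}$, while its interference with the pair is ${\cal O}(\varepsilon^2)$. Hence $\rho\to9/4+2=17/4$. If the diagonal of Eq.~(\ref{eq:best}) is instead set to zero, the pair contributes nothing in the limit and $\psi$ decays equally into both classes, so that $\rho\to1$.

Both examples are compatible with any light mass matrix that fits the oscillation data. Take $R=R_0R_\chi$ with $R_0^TR_0=1$ and large $\chi$, followed by the real rotation that diagonalizes $M$. Before that rotation, $V$ approaches a multiple of $U_\nu\hat m^{1/2}z\,w^\dagger$, where $z=R_0(0,1,i)^T$. At fixed $\varepsilon$ the signal converges to the one just computed. The vector $z$ can be any non-zero solution of $z^Tz=0$, and every plane in $\mathbb C^3$ contains one. We can therefore make the $\tau$ component of $U_\nu\hat m^{1/2}z$ vanish, so that the signal consists of electrons and muons. For $m_N=40$ GeV, $U^2=5\times10^{-6}$ and $\varepsilon=0.03$, the unit in Eq.~(\ref{eq:best}) is about $0.14$ eV and the longest proper decay length is about $0.2$ mm.

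\medskip\noindent
{\textbf{Results and discussion}--}
Suppose first that the three RHNs have similar masses and that all their decays are observed. For $r\to0$, Eqs.~(\ref{eq:floor}), (\ref{eq:ceil1}) and (\ref{eq:ceil2}) give
\begin{equation}
1\le\frac{\cN_{\rm SS}}{\cN_1}\le\frac{17}4,\qquad \frac15\le R_{\ell\ell}\le\frac{17}7,
\label{eq:range}
\end{equation}
where $R_{\ell\ell}$ is the same-sign to opposite-sign ratio before kinematic cuts. For arbitrary $r$ the lower bounds are unchanged and both upper bounds may be replaced by 5. Three independent Majorana neutrinos would give $\cN_{\rm SS}/\cN_1=3$ and $R_{\ell\ell}=1$, so the excess over these values is due to interference. A measured ratio below $1/5$ would show that some RHN is not being produced or detected at the same rate as the others, or that the model is incomplete.

Interference changes neither the backgrounds nor the shapes of the signal distributions. The thresholds of Ref.~\cite{DNY} therefore scale as $1/\rho$ for $\sin^2\alpha$ and as $1/\sqrt\rho$ for $|\zeta|$. They are listed in Table~\ref{tab:prompt}. The best case requires the particular splittings of Eq.~(\ref{eq:best}).

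\begin{table}[t]
\begin{tabular}{l c c c}\hline
 & & $\rho=1$ & $\rho=17/4$\\ \hline
LHC, 138 fb$^{-1}$ & $\sin^2\alpha$ & $0.06$ & $0.014$\\
HL-LHC, ILC, $\mu^+\mu^-$ & $\sin^2\alpha$ & $10^{-2}$ & $2\times10^{-3}$\\
CEPC & $\sin^2\alpha$ & $10^{-3}$ & $2\times10^{-4}$\\
$Z$ pole, $\epsilon_{\rm mis}=0.01$ & $|\zeta|$ & $10^{-4}$ & $5\times10^{-5}$\\
$Z$ pole, $\epsilon_{\rm mis}=0.001$ & $|\zeta|$ & $6\times10^{-5}$ & $3\times10^{-5}$\\ \hline
\end{tabular}
\caption{Thresholds for a significance of 2 with prompt decays; $\epsilon_{\rm mis}$ is the charge misidentification rate. The column $\rho=1$ is the result of Ref.~\cite{DNY}, and is the worst case for three RHNs with $\eta=1$. The last column is the best case.}
\label{tab:prompt}
\end{table}

We now drop the assumption that the decays are prompt. Consider $m_N\simeq40$ GeV at the $Z$ pole, where $\beta\gamma=0.547$, and accept decays within $1.2$ m of the interaction point. We use $a=12$. This is conservative for $p$, since the $W$ and $Z$ propagators increase the width. Equation~(\ref{eq:p}) gives $m_*=64$ meV, and Eq.~(\ref{eq:floor}) then bounds the signal for every splitting in terms of $m_1$.

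For three singlets near this mass we use $\sum_km_k\ge58$ meV~\cite{NuFit}. By Eq.~(\ref{eq:mt}) the numbers $x_i=\tilde m_i/m_*$ sum to at least $0.9$. We need the minimum of $\sum_iF(x_i)$ with $F(x)=(1-e^{-x})^2$, and since $F$ is increasing we may take $\sum_ix_i=0.9$. The function $F$ is convex for $x<\ln2$ and concave beyond. Its tangent at $x=0.3$ takes the value $0.298$ at $x=0.9$, where $F=0.352$. The tangent therefore lies below $F$ on all of $[0,0.9]$, and
\begin{equation}
\sum_ip(\tilde m_i)^2\ge3F(0.3)>0.20 .
\label{eq:020}
\end{equation}
This holds for every $R$, for both mass orderings and for any $m_1\ge0$.

We take $N_Z=4.1\times10^{12}$ and $\epsilon_{\rm eff}=0.4$ from Ref.~\cite{DNY}, so that $\cN_1=1.03\times10^{10}\,\zeta^2$. That reference uses the significance $\cN_{\rm SS}/\sqrt{\cN_{\rm SS}+2\epsilon_{\rm mis}N_{\rm B}}$ and finds a background cross section of $7.2$ fb, or $N_{\rm B}=7.2\times10^5$ in 100 ab$^{-1}$. For $\epsilon_{\rm mis}=0.01$ $(0.001)$, a significance of 2 needs 242 (78) events. One prompt neutrino of 40 GeV thus gives the threshold $|\zeta|=1.5\times10^{-4}$ $(8.7\times10^{-5})$. The same selection with $t_0=0$ gives the inclusive column of Table~\ref{tab:all}, which covers prompt and long-lived RHNs alike.

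\begin{table}[t]
\begin{tabular}{l c c c}\hline
 & $\cN_{\rm SS}/(\eta^2\cN_1)$ & \multicolumn{2}{c}{$\eta|\zeta|\times10^4$}\\
RHN spectrum & at least & inclusive & displaced\\ \hline
three singlets & $0.20$ & $3.4$ & $0.44$\\
any, $m_1=20$ meV & $0.072$ & $5.7$ & $0.73$\\
any, $m_1=10$ meV & $0.021$ & $11$ & $1.4$\\ \hline
\end{tabular}
\caption{Thresholds at a $Z$ factory that hold for every Yukawa texture, for three RHNs near 40 GeV. The inclusive column uses $\epsilon_{\rm mis}=0.01$. The displaced column assumes no background and is to be multiplied by $e^{\Gamma_0U^2t_0}$.}
\label{tab:all}
\end{table}

For the displaced column we require both vertices to lie beyond $0.4$ mm. We assume that this removes the background, as is usual for displaced searches at lepton colliders~\cite{DLM,Barducci}, so that four events suffice. Here $\Gamma_0t_0<3\times10^8$, and the factor $e^{\Gamma_0U^2t_0}$ is at most $1.03$ for $U^2\le10^{-10}$ and $1.35$ for $U^2\le10^{-9}$. Larger mixings are accessible in the same run through $Z\to N\nu$~\cite{Blondel}, which gives about $4\times10^{11}U^2$ events at this mass. For three singlets, the displaced threshold $4.4\times10^{-5}/\eta$ holds for the least favorable texture. It is below the one-neutrino prompt threshold at the same mass whenever $\eta\gtrsim0.3$ $(0.5)$.

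The bounds apply to Higgs factories in the same way. For $e^+e^-\to hZ$ at 240 GeV and $m_N\simeq50$ GeV, the RHNs have $\beta\gamma\le1.33$, and the same decay volume again gives $m_*\le64$ meV. The first numerical column of Table~\ref{tab:all} therefore carries over. For three singlets, the threshold in $\sin^2\alpha$ is at most $5/\eta^2$ times the one-neutrino prompt value at that mass, whatever the Yukawa couplings.

The guarantee has limits. By Eq.~(\ref{eq:inf1}), the signal can be arbitrarily small if the only RHNs below threshold form a doublet, or if $m_1=0$ and two RHNs are degenerate. Final states with $\tau$ leptons must be counted, because the unpaired state may mix mainly with $\nu_\tau$. Finally, the thresholds inherit the parton-level accuracy of Ref.~\cite{DNY}. A detector study is needed to determine $\eta$ and to confirm that the displaced background is negligible.

\medskip\noindent
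{\textbf{Conclusions}--}
We have found the range of the LNV signal from $h/Z\to NN$ over the neutrino Yukawa couplings and RHN mass splittings of the $U(1)_X$ model. When all three RHNs are produced and their decays are observed, interference cannot push the same-sign rate below that of one Majorana neutrino. For prompt decays it can raise the rate to $17/4$ times that value and no further, which extends the best reach to $\sin^2\alpha\simeq2\times10^{-4}$ at CEPC and to $|\zeta|\simeq(3\text{--}5)\times10^{-5}$ at a $Z$ factory. In a finite detector, the minimum at given production rates and RHN masses is fixed by the light neutrino spectrum through Eqs.~(\ref{eq:inf1}) and (\ref{eq:inf2}). Wherever this minimum is non-zero, a null same-sign search bounds $\sin\alpha/v_\Phi$ and $x_\Phi g_X\zeta$ without an assumption about the Yukawa texture.

\end{document}
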